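\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{On the isometric embedding of $S_p[C]$ into $S_u[S_v]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{column Hilbert space, vector-valued Schatten classes, operator space $\text{OUMD}$ property}

\begin{abstract}
In his work on the $\text{OUMD}$ property of the column Hilbert space $C$, Qiu showed by complex interpolation that for each $1<p<\infty$ the Banach space $S_p[C]$ embeds isometrically into some $S_u[S_v]$ with $1<u,v<\infty$. We give a direct proof. For $p>3/2$ the embedding is multiplication by a fixed partial isometry, and it is checked with Pisier's formula for the norm and H\"older's inequality. The remaining values of $p$ follow by taking adjoints.
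\end{abstract}
\maketitle

\section{Introduction}

A Banach space $X$ is $\text{UMD}$ when changing the signs of the differences of an $X$-valued martingale multiplies its $L_p(X)$-norm by at most a fixed constant. The choice of $1<p<\infty$ is immaterial. By the work of Burkholder \cite{Burkholder} and Bourgain \cite{Bourgain}, these are exactly the spaces for which the $X$-valued Hilbert transform is bounded.

Pisier \cite{Pisier98} constructed noncommutative $L_p$-spaces with values in an operator space $E$, the basic example being the vector-valued Schatten class $S_p[E]$. Imposing the same condition on noncommutative $E$-valued martingales defines the property $\text{OUMD}_p$. The martingale inequalities of Pisier and Xu \cite{PisierXu} show that $S_p$ has it. The following question was raised by Z.-J.~Ruan; see \cite{Musat,Qiu}.

\begin{ques}\label{ruan}
Is the column Hilbert space $C$ an $\text{OUMD}_p$ space, for one or for every $p\in(1,\infty)$?
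\end{ques}

By a result of Musat reported in \cite{Qiu}, this amounts to asking whether $S_p[C]$ is $\text{UMD}$. Qiu reduced that problem to the corresponding one for the spaces $S_u[S_v]$ by means of the next theorem, which is the main result of \cite{Qiu}.

\begin{thm}[Qiu]\label{mainthm}
For every $1<p<\infty$ there are $1<u,v<\infty$ such that the Banach space $S_p[C]$ is isometric to a subspace of $S_u[S_v]$. One can take
\begin{enumerate}
\item[(i)] $u=\frac{2p}{3}$ and $v=2p$, if $p>\frac32$;
\smallskip
\item[(ii)] $u=\frac{2p}{3-p}$ and $v=\frac{2p}{p+1}$, if $p<3$.
\end{enumerate}
In both cases the subspace is the range of a contractive projection.
\end{thm}

Qiu writes $S_p[C]$ as a Haagerup tensor product of three spaces from the scale $C_r$. With Kouba's theorem and suitable auxiliary exponents, he realizes this product as an interpolation space with a Hilbertian endpoint. He then changes the operator space structure of that endpoint, applies Kouba's theorem again, and uses the injectivity of the Haagerup tensor product. A second computation of this kind covers the other range of $p$.

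The purpose of this note is to replace that argument by one observation. In case (i), the unit balls of $S_p[C]$ and $S_{2p/3}[S_{2p}]$ consist respectively of the products
\[
(a\otimes 1)\,z \qquad\text{and}\qquad (a\otimes 1)\,w\,(b\otimes 1),
\]
where \emph{every factor lies in the unit ball of a Schatten $2p$-class}. Taking for $b$ a rank one projection gives the embedding, and absorbing $b$ into $w$ gives its left inverse. Case (ii) is the adjoint of case (i).

We use three basic properties of the spaces $S_p[E]$: the formula for the norm, Fubini's theorem and duality. None of them refers to $C$, and the first is often adopted as the definition, as in \cite{DJKR}. Pisier's proofs of these properties do involve interpolation and Haagerup tensor products, as does his identity $S_p[E]=C_p\otimes_hE\otimes_hR_p$ from which Qiu starts. Beyond these foundations we need only H\"older's inequality and its converse.

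Only the proof is claimed to be new. The exponents are those of \cite{Qiu}, where they are used for $p\ge2$ and $p\le2$ respectively, and the wider ranges and the projection can also be extracted from the computation there. The description of the second ball is an instance of a known formula for mixed norms, recorded in \cite[Introduction]{JP} and \cite[Section~3.5]{DJKR}; we include its short derivation. A related formula for the norm of $S_p[C_q]$, with $q$ between $p$ and its conjugate, is due to Xu \cite[Lemma~3.2]{Xu}.

\section{Preliminaries}\label{pre}

Let $H=\ell_2$, with basis $(e_i)$ and matrix units $e_{ij}$, and let $K=H\otimes_2H$. We write $S_r(H_1,H_2)$ for the Schatten class of operators from $H_1$ to $H_2$, with norm $\|\cdot\|_r$, and we abbreviate $S_r(K)=S_r(K,K)$ and $S_r=S_r(H,H)$. The index $r=\infty$ refers to compact operators, and $r'$ is the exponent conjugate to $r$. The open unit ball of a Banach space $X$ is denoted by $U(X)$, and $U_r=U(S_r)$. A product of sets means the set of products of their elements.

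Let $1\le r\le\infty$ and $1\le s,t<\infty$ satisfy $\frac1t=\frac1r+\frac1s$. For any Hilbert space $L$ we have
\begin{equation}\label{holder}
U(S_t(H,L))=U(S_r(H,L))\,U_s .
\end{equation}
The inclusion $\supset$ is H\"older's inequality. For the other one, factor the singular values in the Schmidt decomposition as $\sigma_n=\alpha_n\beta_n$. If $r<\infty$, take $\alpha_n=\sigma_n^{t/r}$ and $\beta_n=\sigma_n^{t/s}$. If $r=\infty$, take $\alpha_n\in(0,1)$ starting close enough to $1$, and decreasing to $0$ slowly enough, that $\sum_n(\sigma_n/\alpha_n)^s<1$.

Our reference for operator spaces is \cite{Pisier03}. The column space $C$ and the row space $R$ are the closed spans in $B(H)$ of $(e_{k1})_{k\ge1}$ and $(e_{1k})_{k\ge1}$ respectively, and $R^*=C$ completely isometrically.

For an operator space $E$, put $S_\infty[E]=S_\infty\otimes_{\min}E$. Its elements are infinite matrices with entries in $E$, and we write $a\cdot y\cdot b$ for the matrix product of $y\in S_\infty[E]$ with scalar matrices $a,b\in B(H)$. Pisier's space $S_p[E]$ is contractively included in $S_\infty[E]$, and $S_p=S_p[\C]$ carries its natural operator space structure. Everything we need about these spaces is contained in the following statement, which collects Theorem~1.5, Theorem~1.9 and Corollary~1.8 of \cite{Pisier98}; see also \cite{Pisier93}.

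\begin{thm}[Pisier]\label{pisier}
Let $1<p<\infty$ and let $E$ be an operator space.
\begin{enumerate}
\item[(a)] $U(S_p[E])=U_{2p}\cdot U(S_\infty[E])\cdot U_{2p}$.
\item[(b)] The map $(x_{ij})\mapsto\sum_{i,j}e_{ij}\otimes x_{ij}$ is an isometry from $S_p[S_p]$ onto $S_p(K)$.
\item[(c)] $S_p[E]^*=S_{p'}[E^*]$ completely isometrically. In particular, $S_p^*=S_{p'}$ as operator spaces.
\end{enumerate}
\end{thm}

Assertion (a) is usually written as
\[
\|x\|_{S_p[E]}=\inf\big\{\|a\|_{2p}\,\|y\|_{S_\infty[E]}\,\|b\|_{2p} : x=a\cdot y\cdot b\big\}.
\]
Every such product belongs to $S_p[E]$, as one sees by approximating $a$ and $b$ with finite matrices.

\section{The Banach space $S_p[C]$}\label{main}

We first describe the two unit balls. Viewing $\sum_kx_k\otimes e_{k1}$ as the operator $\xi\mapsto\sum_kx_k\xi\otimes e_k$ identifies $S_\infty[C]$ with $S_\infty(H,K)$, and then $a\cdot y\cdot b=(a\otimes1)yb$. Likewise, under the identification of Theorem~\ref{pisier}(b), we have $a\cdot w\cdot b=(a\otimes1)w(b\otimes1)$.

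\begin{prop}\label{balls}
For $\frac32<p<\infty$,
\begin{align}
U(S_p[C])&=(U_{2p}\otimes1)\;U(S_{2p}(H,K)),\label{ballC}\\
U(S_{2p/3}[S_{2p}])&=(U_{2p}\otimes1)\;U(S_{2p}(K))\;(U_{2p}\otimes1).\label{ballS}
\end{align}
\end{prop}

\begin{proof}
By Theorem~\ref{pisier}(a), $U(S_p[C])=(U_{2p}\otimes1)\,U(S_\infty(H,K))\,U_{2p}$. The last two factors combine by \eqref{holder}, which gives \eqref{ballC}.

Since $\frac{3}{4p}=\frac1{2p}+\frac1{4p}$, \eqref{holder} also gives $U_{4p/3}=U_{2p}U_{4p}=U_{4p}U_{2p}$. Applying Theorem~\ref{pisier}(a) with the exponents $2p/3$ and $2p$, we get
\begin{align*}
U(S_{2p/3}[S_{2p}])
&=U_{2p}\cdot\big(U_{4p}\cdot U(S_\infty[S_{2p}])\cdot U_{4p}\big)\cdot U_{2p}\\
&=U_{2p}\cdot U(S_{2p}[S_{2p}])\cdot U_{2p}.
\end{align*}
By Theorem~\ref{pisier}(b), this is \eqref{ballS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(i) Let $p>\frac32$. Let $V:H\to K$ be the isometry $V\xi=e_1\otimes\xi$. For operators $x:H\to K$ and $y:K\to K$, put
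\[
Jx=xV^*,\qquad Qy=yV.
\]
Then $QJ=\mathrm{Id}$. Since $V^*=V^*(e_{11}\otimes1)$, we have
\begin{align*}
J\big((a\otimes1)z\big)&=(a\otimes1)\,(zV^*)\,(e_{11}\otimes1),\\
Q\big((a\otimes1)w(b\otimes1)\big)&=(a\otimes1)\,\big(w(b\otimes1)V\big).
\end{align*}
Here $\|zV^*\|_{2p}=\|z\|_{2p}$ and $\|e_{11}\|_{2p}=1$, while
\[
\|w(b\otimes1)V\|_{2p}\le\|w\|_{2p}\|b\|_\infty\le\|w\|_{2p}\|b\|_{2p}.
\]
Hence, by Proposition~\ref{balls}, both
\[
J:S_p[C]\to S_{2p/3}[S_{2p}]\qquad\text{and}\qquad Q:S_{2p/3}[S_{2p}]\to S_p[C]
\]
are contractions. As $QJ=\mathrm{Id}$, the map $J$ is isometric and $JQ$ is a contractive projection onto its range.

(ii) Let $1<p<3$, so that $q=p'>\frac32$. Transposition of operators on $K$ maps $S_\infty[R]$ isometrically onto $S_\infty[C]$ and sends $a\cdot y\cdot b$ to $b^t\cdot y^t\cdot a^t$. By Theorem~\ref{pisier}(a), it is therefore an isometry from $S_q[R]$ onto $S_q[C]$. Theorem~\ref{pisier}(c) now gives the isometric identifications
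\[
S_q[C]^*\cong S_q[R]^*=S_p[C],\qquad S_{2q/3}[S_{2q}]^*=S_u[S_v],
\]
where $u=(\frac{2q}{3})'=\frac{2p}{3-p}$ and $v=(2q)'=\frac{2p}{p+1}$ both lie in $(1,\infty)$. Take the maps $J$ and $Q$ of part (i) for the exponent $q$. Their adjoints are contractions with $J^*Q^*=\mathrm{Id}$. Thus $Q^*$ embeds $S_p[C]$ isometrically into $S_u[S_v]$, and $Q^*J^*$ is a contractive projection onto its range.

The two cases together cover all $1<p<\infty$.
\end{proof}

The $\text{UMD}$ property passes to closed subspaces, so we recover Qiu's reduction of Question~\ref{ruan}.

\begin{cor}[\cite{Qiu}]
Let $p,u,v$ be as in {\rm(i)} or {\rm(ii)} of Theorem~\ref{mainthm}. The space $S_p[C]$ is $\text{UMD}$ whenever $S_u[S_v]$ is.
\end{cor}

\begin{rem}
Both embeddings just rearrange matrix coefficients. With the usual entrywise duality, they send $e_{ij}\otimes e_{k1}$ to $e_{i1}\otimes e_{kj}$ in case (i) and to $e_{j1}\otimes e_{ki}$ in case (ii). In either case the range is the first column of $S_u[S_v]$. The theorem is a statement about Banach spaces only: Qiu \cite{Qiu} also proved that $C$ admits no completely isomorphic embedding into $S_u[S_v]$ when $1<u,v<\infty$.
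\end{rem}

\end{document}
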